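\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vect}[1]{\overline{#1}}
\newcommand{\diff}[1]{\,\mathrm{d}#1}
\newcommand{\dimB}{\overline{\dim}_{\mathrm{B}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Absolutely continuous invariant measures for piecewise hyperbolic affine maps in the whole parameter range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study piecewise affine hyperbolic maps of the plane with diagonal linear parts, whose rates may differ from piece to piece. Outside a zero-dimensional set of values of a scaling parameter, a physical measure is shown to be absolutely continuous exactly when the map expands area on average with respect to it. If every branch expands area, then the densities are in $L^q$ for all finite $q$. No multiplicity condition is needed when the partition is piecewise analytic. For almost all area-expanding parameters, any partition whose boundary has box dimension less than two is allowed.
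\end{abstract}

\section{Introduction}

Pesin \cite{Pesin} constructed Sinai--Bowen--Ruelle measures for a large class of invertible piecewise hyperbolic maps, and Sataev \cite{Sataev} gave conditions under which there are finitely many ergodic ones. Schmeling and Troubetzkoy \cite{ST} extended the construction to maps whose branches have overlapping images. Such a map can expand area, and one then expects these measures to be absolutely continuous for typical parameters.

The first example is the fat baker's transformation of Alexander and Yorke \cite{AY}, for which the question is one about Bernoulli convolutions. These can be singular \cite{Erdos1}, but Solomyak \cite{Sol1} proved absolute continuity for almost every parameter in $(1/2,1)$. Shmerkin \cite{Shm1}, building on work of Hochman \cite{Hochman}, showed that the exceptional set has dimension zero, and in \cite{Shm2} he obtained densities in every $L^q$ with $q<\infty$. Saglietti, Shmerkin and Solomyak \cite{SSS} proved almost sure absolute continuity of self-similar measures with unequal ratios and a fixed probability vector. All these results concern Bernoulli measures on a full shift.

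For a general piecewise affine map, both the symbolic space and the measure move with the parameters. Persson \cite{Persson} treated maps with branches $(x,y)\mapsto(t\lambda_ix+u_i,\gamma_iy+v_i)$ and found an absolutely continuous invariant measure for almost every $t$. He assumed that $t\lambda_{\min}\gamma_{\min}^2>\gamma_{\max}$, that $t\lambda_{\max}<0.68$, and that the $u_i$ satisfy an inequality which gives transversality. He also assumed that the pieces are bounded by $C^2$ curves satisfying a multiplicity condition. Transversality conditions are likewise behind the related results in \cite{Tsujii_fat}, \cite{Persson_dim} and \cite{BSSS}.

In this paper all the numerical restrictions of \cite{Persson} are removed. They are replaced by a condition which is both necessary and sufficient, namely that the sum of the Lyapunov exponents is positive. The exceptional set of $t$ has Hausdorff dimension zero. For the sufficiency it depends neither on the partition nor on the expanding part of the map. The multiplicity condition is removed for piecewise analytic partitions, and for typical parameters it is removed together with all smoothness of the partition. These last two statements are counterparts of the theorems on piecewise expanding maps by Buzzi \cite{Buzzi} and Tsujii \cite{Tsujii_2dim}, and by Cowieson \cite{Cowieson}.

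The one deep result that we use is Shmerkin's theorem on $L^q$ dimensions \cite{Shm2}. As in Jordan and Rapaport \cite{JR}, it is applied to auxiliary self-similar measures on long blocks. This shows that few orbits come exponentially close to the singularities. We then obtain a tower in the sense of Young \cite{Young}, in the spirit of the work of Buzzi and Sarig \cite{BS} on maps with small boundary pressure. The measure on the base of the tower is a product, and one factor is a self-similar measure with countably many maps. To this factor we apply the strategy of \cite{Shm1}, which combines full dimension with Fourier decay. The idea of conditioning on the types of long blocks comes from \cite{GSSY} and \cite{SSS}. Our version of the Erd\H{o}s--Kahane argument \cite{Erdos2, Kahane} is modelled on that of Solomyak \cite{Sol2}.

\section{A class of piecewise hyperbolic maps}

Let $K_1,\ldots,K_a\subset\R^2$ be disjoint, non-empty, bounded open sets. Put
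\[
 K=\bigcup_{i=1}^a\overline{K}_i,\qquad N=\bigcup_{i=1}^a\partial K_i .
\]
All maps $f\colon K\setminus N\to K$ in this paper satisfy the following condition.
\begin{itemize}
\item[(A1)] On $K_i$ the map $f$ equals
\[
 f_i(x,y)=(\lambda_ix+u_i,\ \gamma_iy+v_i),
\]
where $0<\lambda_i<1<\gamma_i$, and $u_1,\ldots,u_a$ are distinct.
\end{itemize}
We write $f=f_{\vect\lambda,\vect\gamma,\vect u,\vect v}$. The Jacobian of $f$ is denoted by $J$, so that $J=\lambda_i\gamma_i$ on $K_i$. Put
\[
 \phi_i(x)=\lambda_ix+u_i,\qquad \psi_i(y)=\frac{y-v_i}{\gamma_i},\qquad
 \beta=\min\Bigl\{1,\ \min_i\frac{\log\gamma_i}{-\log\lambda_i}\Bigr\}.
\]
Note that $\beta=1$ if every branch expands area.

For a word $w=i_1\cdots i_n$ in the letters $1,\ldots,a$, let $|w|=n$, $\lambda_w=\lambda_{i_1}\cdots\lambda_{i_n}$ and $\phi_w=\phi_{i_1}\circ\cdots\circ\phi_{i_n}$. Define $\gamma_w$ and $\psi_w$ in the same way. Let $K_w$ be the open set of points $\mathbf x$ with $f^{k-1}(\mathbf x)\in K_{i_k}$ for $1\le k\le n$.

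A system of similarities $\{\phi_i\}$ is \emph{exponentially separated} if there is a $c>0$ such that $|\phi_w(0)-\phi_{w'}(0)|\ge c^n$ for all $n$ and all distinct words $w,w'$ of length $n$ for which $\phi_w$ and $\phi_{w'}$ have the same ratio.

In addition to (A1), we assume \emph{one} of the following conditions.
\begin{itemize}
\item[(B1)] The system $\{\psi_i\}$ is exponentially separated, and the upper box dimension of $N$ satisfies $\dimB N<1+\beta$.
\item[(B2)] The set $N$ is contained in finitely many compact regular $C^1$ arcs, and the multiplicity entropy is less than $\log\gamma_{\min}$, that is
\[
 \limsup_{n\to\infty}\frac1n\log\max_{\mathbf x}\#\{w\mid |w|=n,\ \mathbf x\in\overline K_w\}<\log\gamma_{\min}.
\]
\item[(B3)] The set $N$ is contained in finitely many analytic arcs. By this we mean images of $[0,1]$ under maps that are real-analytic in a neighbourhood of $[0,1]$.
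\end{itemize}

\begin{remark}
The maps of \cite{Persson} satisfy (B2), compare the remark after condition (A2) there. That condition says that for some $\tau$, at most $D_\tau$ singularity curves of $f^\tau$ meet at a point, where $D_\tau+1<\gamma_{\min}^\tau$. At most $D_\tau+1$ pieces then reach a point from a given side of the vertical line through it. The branches preserve these sides, so the multiplicity at time $k\tau$ is at most $2(D_\tau+1)^k$.
\end{remark}

\section{The results}

The \emph{basin} of an invariant probability measure $\mu$ is the set of points $\mathbf x$ for which $\frac1n\sum_{k<n}\delta_{f^k(\mathbf x)}$ converges weakly to $\mu$.

\begin{theorem}\label{the:main}
Fix positive numbers $\lambda_1,\ldots,\lambda_a$ and distinct numbers $u_1,\ldots,u_a$. There is a set $E$ of Hausdorff dimension zero, depending only on $\vect\lambda$ and $\vect u$, with the following property. Let $t\in(0,1/\lambda_{\max})\setminus E$, and let $f=f_{t\vect\lambda,\vect\gamma,\vect u,\vect v}$ be any map that satisfies (A1) and one of (B1), (B2) and (B3).
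\begin{itemize}
\item[i)] There are finitely many ergodic invariant probability measures $\mu_j$ whose basins have positive area and cover almost all of $K$. Every absolutely continuous invariant probability measure is a convex combination of them.
\item[ii)] If $\int\log J\diff{\mu_j}>0$, then $\mu_j$ is absolutely continuous, with density in $L^q$ for some $q>1$.
\item[iii)] If $\int\log J\diff{\mu_j}<0$, then $\mu_j$ is singular. The same is true if the integral is zero, provided that $t^{|w|}\lambda_w\gamma_w\ne1$ for all non-empty words $w$.
\item[iv)] If $t\lambda_i\gamma_i>1$ for all $i$, then every $\mu_j$ is absolutely continuous, with density in $L^q$ for all $q<\infty$.
\end{itemize}
\end{theorem}

For given $\vect\gamma$, the proviso in iii) excludes only countably many $t$. The inequality $t\lambda_{\min}\gamma_{\min}^2>\gamma_{\max}$ implies $t\lambda_i\gamma_i>1$, so iv) contains Theorem 1 of \cite{Persson}. The set $E$ cannot be omitted: if the contraction rate of the fat baker's transformation is the reciprocal of the golden mean, then its physical measure is singular \cite{AY, Erdos1}.

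\begin{corollary}\label{cor:ae}
For Lebesgue almost every $(\vect\lambda,\vect\gamma,\vect u,\vect v)$, the following holds simultaneously for all sets $K_1,\ldots,K_a$ with $\dimB N<1+\beta$ on which these parameters define a map satisfying (A1). Statement i) holds, and $\mu_j$ is absolutely continuous if and only if $\int\log J\diff{\mu_j}>0$.

If moreover $\lambda_i\gamma_i>1$ for all $i$, then the only condition on the partition is $\dimB N<2$, and $f$ has an absolutely continuous invariant measure with density in $L^q$ for all $q<\infty$.
\end{corollary}

\begin{remark}
Two questions are not settled here. The first is whether the densities in iv) are bounded. The second is whether, for smooth but non-analytic curves, the multiplicity condition can also be dropped at the null set of $(\vect\gamma,\vect v)$ where $\{\psi_i\}$ is not exponentially separated.
\end{remark}

\section{Two conditions on the parameters}

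The set $E$ is the union of the exceptional sets of the next two lemmas. In both proofs we may assume that $\lambda_{\max}=1$, and it is enough to consider $t$ in a compact interval $[t_0,t_1]\subset(0,1)$. The first lemma is essentially contained in \cite{Hochman}.

\begin{lemma}\label{lem:sep}
If the $u_i$ are distinct, then $\{x\mapsto t\lambda_ix+u_i\}$ is exponentially separated for all $t\in(0,1/\lambda_{\max})$ outside a set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Let $w\ne w'$ have length $n$ and longest common prefix $v$. The difference of the corresponding translations is $t^{|v|}\lambda_vg(t)$. Here $g$ is a polynomial with coefficients bounded by $2\max|u_i|$ and with $|g(0)|\ge\min_{i\ne j}|u_i-u_j|$. By Jensen's formula and Harnack's inequality there are $D$ and $c>0$, independent of $g$, such that $g$ has at most $D$ zeros $\zeta$ with $|\zeta|<(1+t_1)/2$, and $|g(t)|\ge c\prod_\zeta|t-\zeta|$ on $[t_0,t_1]$.

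Hence $\{t\mid|g(t)|<e^{-An}\}$ is covered by $D$ intervals of length $Ce^{-An/D}$. There are at most $a^{2n}$ polynomials for each $n$. So the set of $t$ that lie in such a set for infinitely many $n$ has dimension at most $2D(\log a)/A$. Outside the intersection of these sets over $A\in\N$, the required inequality holds for all large $n$. It then holds for all $n$ with a smaller constant, because for words of equal ratio the difference is unchanged when a common suffix is appended.
\end{proof}

Let $\vect\lambda\in(0,1)^a$ and $G\in\N$. A \emph{$G$-chain of length $n$} is a sequence $\xi_0,\ldots,\xi_n$ such that $1\le\xi_0\le n$ and $\xi_{j+1}=\xi_j/\lambda_{w_j}$ for some words $w_j$ with $G\le|w_j|\le3G$. We call $\vect\lambda$ \emph{non-resonant} if there is an $\varepsilon>0$ with the following property. For every sufficiently large $G$ there is a $\rho\in(0,\frac12)$ such that every $G$-chain of sufficiently large length $n$ has more than $\varepsilon n$ terms at distance at least $\rho$ from $\Z$.

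\begin{lemma}\label{lem:EK}
The vector $t\vect\lambda$ is non-resonant for all $t\in(0,1/\lambda_{\max})$ outside a set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Put $b=(t_0\lambda_{\min})^{-6G}$ and $\rho=1/(31b)$. Call a chain of length $n$ bad if the set $S=\{j\mid\mathrm{dist}(\xi_j,\Z)\ge\rho\}$ has at most $\varepsilon n$ elements. Let $E(\varepsilon,G)$ be the set of $t\in[t_0,t_1]$ for which $t\vect\lambda$ has arbitrarily long bad chains. The \emph{data} of a bad chain consist of the number of times each letter occurs in each $w_j$, the set $S$, and the nearest integers $k_j$ to $\xi_j$.

Take chains $(\xi_j)$ and $(\xi_j')$ for $t$ and $t'$ with the same letter counts, and put $d_j=\log(\xi_j/\xi_j')$. Then
\begin{equation}\label{eq:dj}
 d_{j+1}-d_j=|w_j|\log(t'/t).
\end{equation}
Suppose that $|\xi_i-\xi_i'|\le r\le1$ for $i=j-1,j$, and let $m=\min\{\xi_{j-1},\xi_{j-1}'\}\ge1$. Then $|d_{j-1}|,|d_j|\le r/m$, so $|d_{j+1}|\le7r/m$ by \eqref{eq:dj}. Since $\xi_{j+1},\xi_{j+1}'\le2mb$, we get
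\[
 |\xi_{j+1}-\xi_{j+1}'|\le14br .
\]
The choice $r=1$ shows that, given the letter counts, $k_{j-1}$ and $k_j$, there are at most $16b$ possibilities for $k_{j+1}$. The choice $r=2\rho$ shows that there is only one if none of $j-1,j,j+1$ is in $S$. The number of possible data is therefore at most
\[
 C_Gn^2\,(3G+1)^{an}\,2^n\,(16b)^{3\varepsilon n}.
\]
By \eqref{eq:dj} with $j=n-1$, the data determine $\log t$ up to an error $2t_1^{G(n-1)}$. Thus
\[
 \dim_{\mathrm H}E(\varepsilon,G)\le\frac{a\log(3G+1)+\log2+3\varepsilon\log(16b)}{G\log(1/t_1)}\le C\varepsilon
\]
for $G\ge G(\varepsilon)$, where $C$ does not depend on $\varepsilon$ or $G$. The set $\bigcap_{\varepsilon>0}\bigcup_{G\ge G(\varepsilon)}E(\varepsilon,G)$ has dimension zero, and $t\vect\lambda$ is non-resonant outside it.
\end{proof}

\section{Proof of Theorem \ref{the:main}}\label{sec:proof}

From now on we write $\vect\lambda$ for $t\vect\lambda$. By Lemmas \ref{lem:sep} and \ref{lem:EK}, it is enough to prove i)--iv) under the standing assumption that $\{\phi_i\}$ is exponentially separated and $\vect\lambda$ is non-resonant. We first estimate how often orbits pass near $N$. Next we construct the invariant measures, and finally we study their densities.

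\subsection{Notation and general theory}

The letters $C$ and $c$ denote positive constants that may change from line to line. We write $e^{o(n)}$ for a quantity that is at most $C_\varepsilon e^{\varepsilon n}$ for every $\varepsilon>0$. The length of $B\subset\R$ is $|B|$.

Fix a compact interval $I\ni0$ with $K\subset I\times I$ that is mapped into itself by all $\phi_i$ and $\psi_i$. Let $\theta<1$ be the largest ratio of these maps. For $w=i_1\cdots i_n$, put $\tilde w=i_n\cdots i_1$ and $f_w=f_{i_n}\circ\cdots\circ f_{i_1}$. Then $f^n=f_w$ on $K_w$, and
\begin{equation}\label{eq:cross}
 f_w(x,\psi_w(y))=(\phi_{\tilde w}(x),y).
\end{equation}

We use the following results of Shmerkin. Let $\nu$ be the self-similar measure of a finite exponentially separated system on $\R$, with ratios $r_i$ and probabilities $p_i>0$. For $q>1$, the $L^q$ dimension of $\nu$ is $\min\{1,\tau/(q-1)\}$, where $\sum p_i^qr_i^{-\tau}=1$ \cite[Theorem 6.6]{Shm2}. If this dimension exceeds $\alpha>0$, then $\nu(B)\le C|B|^{(1-1/q)\alpha}$ for all intervals $B$ \cite[Lemma 1.7]{Shm2}. If $p_i\le r_i^s$ for all $i$, then $\tau\ge s(q-1)$. Taking $q$ large, we get for $0<\varepsilon<s\le1$ that
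\begin{equation}\label{eq:shm}
 p_i\le r_i^s\text{ for all }i\quad\Longrightarrow\quad\nu(B)\le C_\varepsilon|B|^{s-\varepsilon}.
\end{equation}

\begin{lemma}\label{lem:frost}
Let $\{g_i\}_{i=1}^a$ be an exponentially separated system with ratios $r_i$ that maps $I$ into itself. Let $0<s\le1$ satisfy $\sum r_i^s\ge1$. Let $\sigma$ be a non-negative function on words such that
\[
 \sigma(vw)\le C\sigma(v)\sigma(w),\qquad\sigma(w)\le Cr_w^s,\qquad\sum_{|w|=n}\sigma(w)\le e^{o(n)}.
\]
Then, uniformly over intervals $B$,
\[
 \sum_{|w|=n,\ g_w(I)\subset B}\sigma(w)\le e^{o(n)}|B|^s .
\]
\end{lemma}

\begin{proof}
After multiplying $\sigma$ by a constant, we have $\sigma(vw)\le\sigma(v)\sigma(w)$. Let $0<\varepsilon<s$. For large $m$, the numbers $e^{-\varepsilon m}\sigma(w)$ with $|w|=m$ have sum at most $1$. They are bounded by the numbers $r_w^s$, which have sum at least $1$. So there is a probability vector with $e^{-\varepsilon m}\sigma(w)\le p_w\le r_w^s$. The self-similar measure $\nu$ of the maps $g_w$ with these probabilities satisfies \eqref{eq:shm}.

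Write a word in the sum as $w'w''$, where $m$ divides $|w'|$ and $|w''|<m$. Then $g_{w'}(I)$ lies in an interval $B'$ with the same centre as $B$ and length $C_m|B|$. Hence the sum is at most $Ce^{\varepsilon n}\nu(B')\le Ce^{\varepsilon n}|B|^{s-\varepsilon}$. The sum is empty unless $|B|\ge r_{\min}^n|I|$, and $\varepsilon$ is arbitrary, so the lemma follows.
\end{proof}

Let $\cL_n$ be the set of words of length $n$ with $K_w\ne\emptyset$, and let $\cL=\bigcup\cL_n$. Subwords of words in $\cL$ are in $\cL$. The \emph{weight} of a set $\cV$ of words is
\[
 Z(\cV)=\sum_{w\in\cV}\gamma_w^{-1}.
\]
The sequence $Z_n=Z(\cL_n)$ is submultiplicative. So $P=\lim\frac1n\log Z_n$ exists, and $e^{nP}\le Z_n\le e^{nP+o(n)}$. Since $N$ is a null set, the sets $K_w$ with $w\in\cL_n$ cover almost all of $K$. Moreover $K_w\subset I\times\psi_w(I)$, so
\begin{equation}\label{eq:area}
 \mathrm{area}(K_w)\le|I|^2\gamma_w^{-1}.
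\end{equation}
It follows that $P\ge0$. In particular, $\sum\lambda_i^\beta\ge\sum\gamma_i^{-1}=Z_1\ge1$.

Apply Lemma \ref{lem:frost} with $\sigma(\tilde w)=e^{-P|w|}\gamma_w^{-1}$ for $w\in\cL$, and $\sigma=0$ otherwise. This gives
\begin{equation}\label{eq:Fx}
 Z\{w\in\cL_n\mid\phi_{\tilde w}(I)\subset B\}\le e^{nP+o(n)}|B|^\beta .
\end{equation}
If (B1) holds, then in the same way
\begin{equation}\label{eq:Fy}
 Z\{w\in\cL_n\mid\psi_w(I)\subset B\}\le e^{nP+o(n)}|B| .
\end{equation}

\subsection{Words that pass near the singularities}

Write a word of length $2l$ as $w=w^-w^+$ with $|w^\pm|=l$, and put
\[
 Q(w)=\phi_{\widetilde{w^-}}(I)\times\psi_{w^+}(I).
\]
This rectangle has diameter at most $C\theta^l$ and contains $f^l(K_w)$. We call $w$ \emph{safe} if $Q(w)\subset K_i$, where $i$ is the first letter of $w^+$. A safe word stays safe when equally many letters are added at both ends.

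\begin{lemma}\label{lem:gap}
The unsafe words in $\cL_{2l}$ have weight at most $Ce^{(2P-c)l}$.
\end{lemma}

\begin{proof}
Call a set $\Gamma$ \emph{negligible} if
\[
 Z\{w\in\cL_{2l}\mid Q(w)\cap\Gamma\ne\emptyset\}\le Ce^{(2P-c)l}
\]
for some $C,c>0$ and all $l$. Subsets and finite unions of negligible sets are negligible. If $w\in\cL_{2l}$ is unsafe, then $Q(w)$ meets both $K_i$ and its complement, so it meets $N$. We must therefore show that $N$ is negligible.

\emph{The case (B1).} Cover $N$ by $C\theta^{-ld}$ squares of side $\theta^l$, where $d<1+\beta$. By \eqref{eq:Fx} and \eqref{eq:Fy}, the words for which $Q(w)$ meets a given square have weight at most $e^{2lP+o(l)}\theta^{l(1+\beta)}$. Summing over the squares shows that $N$ is negligible.

\emph{Steep sets.} Call $\Gamma$ steep if there are $C$ and $\alpha\in(0,1]$ such that the part of $\Gamma$ in any horizontal strip of height $\delta$ is covered by $C$ vertical strips of width $C\delta^\alpha$. Compact Lipschitz graphs over the $y$-axis are steep. So are analytic arcs on which $y$ is not constant, since the derivative of $y$ along the arc has finitely many zeros, each of finite order.

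Let $\Gamma$ be steep and fix $w^+$. If $Q(w)$ meets $\Gamma$, then $\phi_{\widetilde{w^-}}(I)$ lies in one of $C$ intervals of length $C\theta^{\alpha l}$. By \eqref{eq:Fx}, the total weight is at most $Z_le^{lP+o(l)}\theta^{\alpha\beta l}$. Thus steep sets are negligible.

\emph{Graphs over the $x$-axis.} Put $M_\tau=\max_{\mathbf x}Z\{w\in\cL_\tau\mid\mathbf x\in\overline K_w\}$, and suppose that
\begin{equation}\label{eq:mult}
 M_\tau<e^{\tau P}\quad\text{for some }\tau .
\end{equation}
We show that a compact Lipschitz graph $\Gamma$ over the $x$-axis is then negligible. By compactness there is a $\delta>0$ such that, if a set of diameter less than $\delta$ meets some of the sets $\overline K_v$ with $v\in\cL_\tau$, then these have a common point.

Fix $w^-$. The rectangles $Q(w)$ that meet $\Gamma$ lie in a single set $U$ of diameter $C\theta^l$, and for $w\in\cL$ the set $K_{w^+}$ then meets $U$. Let $k=\lfloor c_1l\rfloor$, where $c_1>0$ is so small that $k\tau\le l$ and $C\theta^l\gamma_{\max}^{k\tau}<\delta$ for large $l$. Write $w^+=w_1\cdots w_kw'$ with $|w_j|=\tau$. Then $K_{w_j}$ meets $f_{w_1\cdots w_{j-1}}(U)$, which has diameter less than $\delta$. Given $w_1,\ldots,w_{j-1}$, the possible words $w_j$ therefore have weight at most $M_\tau$. The total weight is at most $Z_lM_\tau^kZ_{l-k\tau}$, so $\Gamma$ is negligible by \eqref{eq:mult}.

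\emph{The case (B2).} Here $M_\tau<1\le e^{\tau P}$ for large $\tau$. A compact regular $C^1$ arc is a finite union of Lipschitz graphs over the two axes, so $N$ is negligible.

\emph{The case (B3).} Here $N$ is contained in the union of a compact steep set $\Gamma$ and finitely many horizontal segments. So it is enough to prove \eqref{eq:mult}. Choose $0<\eta<1/2$ with $a^{2\eta}<\gamma_{\min}$, and put $l=\lfloor\eta\tau\rfloor$. Fix $\mathbf x$. For $w=i_1\cdots i_\tau$ with $\mathbf x\in\overline K_w$, put $\mathbf x_k=f_{i_1\cdots i_k}(\mathbf x)$. By continuity,
\[
 \mathbf x_k\in Q(i_{k-l+1}\cdots i_{k+l}),\qquad l\le k\le\tau-l .
\]
Since $\Gamma$ is negligible, the words for which one of these points is in $\Gamma$ have weight at most $e^{\tau P-cl+o(\tau)}$.

Let $w$ be one of the remaining words. The open set $K_w$ accumulates at $\mathbf x$ from strictly above or from strictly below, say from above. Then $K_{i_{k+1}}$ accumulates at $\mathbf x_k$ from above. For $l\le k\le\tau-l$, a small open upper half-disc at $\mathbf x_k$ is disjoint from $N$, so it meets only one $K_i$. Hence $i_{k+1}$ is determined by $i_1\cdots i_k$. There are thus at most $2a^{2l}$ remaining words, and
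\[
 M_\tau\le e^{\tau P-cl+o(\tau)}+2a^{2l}\gamma_{\min}^{-\tau}.
\]
Since $P\ge0$, this is less than $e^{\tau P}$ for large $\tau$.
\end{proof}

Given $L\in\N$, we say that a letter of a finite or infinite word is \emph{covered} if it belongs to an unsafe subword of even length at least $2L$.

\begin{lemma}\label{lem:cover}
If $L$ is large enough, then the words in $\cL_n$ with at least $n/4$ covered letters have weight at most $Ce^{(P-c)n}$.
\end{lemma}

\begin{proof}
A minimal cover of a set by intervals splits into two families of disjoint intervals. So such a word has a family of disjoint unsafe subwords, each of length at least $2L$, with total length at least $n/8$.

Let $c_0$ be the exponent $c$ of Lemma \ref{lem:gap}, and put $\varepsilon=c_0/64$. Fix the position of the family. Use Lemma \ref{lem:gap} on its members, and $Z_j\le Ce^{(P+\varepsilon)j}$ on the gaps between them. This bounds the weight by $C^{1+n/L}e^{(P+\varepsilon-c_0/16)n}$, with $C$ independent of $L$. The family has at most $n/L$ endpoints. For large $L$ it therefore has at most $e^{\varepsilon n}$ possible positions, and also $C^{1/L}\le e^\varepsilon$. The lemma follows with $c=\varepsilon$.
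\end{proof}

We fix such an $L$ for the rest of the proof.

\subsection{Paths and loops}

Let $(\omega_k)$ be a finite or infinite sequence of letters. The \emph{window} of radius $l$ at $k$ is $\omega_{k-l}\cdots\omega_{k+l-1}$. For integers $i<j$, call $[i,j]$ \emph{secure} if, for every $k\in[i,j]$, the window of radius $L+\min\{k-i,j-k\}$ at $k$ is defined and safe. The following properties hold.
\begin{itemize}
\item[(a)] If $[i,j]$ and $[j,k]$ are secure, then so is $[i,k]$.
\item[(b)] If two secure intervals have more than one common point, then their intersection is secure.
\item[(c)] If $\omega_{i-L},\ldots,\omega_{j+L-1}$ are defined, and neither $\omega_i$ nor $\omega_j$ is covered, then $[i,j]$ is secure.
\item[(d)] If $[i,k]$ is secure, $i<j<k$, and $\omega_j$ is not covered, then $[i,j]$ and $[j,k]$ are secure.
\end{itemize}
In (a) the required windows are extensions of safe ones. In (b) the required radius is the smaller of the two given radii. In (c) each required window contains $\omega_i$ or $\omega_j$. In (d) each required window either contains $\omega_j$ or is already required for $[i,k]$.

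A \emph{path} of length $n$ is a word $\omega_{-L}\cdots\omega_{n+L-1}$ in which $[0,n]$ is secure. It goes from the \emph{vertex} $z$ to the vertex $z'$, where $z$ and $z'$ are the windows of radius $L$ at $0$ and $n$. Its \emph{label} is $w=\omega_0\cdots\omega_{n-1}$, and its weight is $\gamma_w^{-1}$. Put $I_z=\phi_{\widetilde{z^-}}(I)$. Then
\begin{equation}\label{eq:rect}
 I_z\times\psi_{wz'^+}(I)\subset K_w .
\end{equation}
Indeed, by \eqref{eq:cross}, the map $f_{\omega_0\cdots\omega_{k-1}}$ sends this rectangle into the rectangle $Q$ of a safe window at $k$, and hence into $K_{\omega_k}$. In particular, labels belong to $\cL$. The sets $K_w$ with $|w|=n$ are disjoint, so comparing areas shows that
\begin{equation}\label{eq:labels}
 Z\{\text{labels of length }n\}\le C .
\end{equation}

\begin{lemma}\label{lem:P}
$P=0$.
\end{lemma}

\begin{proof}
For large $n$, Lemma \ref{lem:cover} shows that at least half of $Z_n$ comes from words with fewer than $n/4$ covered letters. By (c), each such word contains a label of length at least $n/2$. So \eqref{eq:labels} gives
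\[
 e^{nP}\le Z_n\le C\sum_{j-i\ge n/2}Z_iZ_{n-j}\le e^{nP/2+o(n)} .
\]
Since $P\ge0$, this forces $P=0$.
\end{proof}

By (a), a path ending at $z$ and a path starting at $z$ can be joined by overlapping the two copies of $z$. The labels are then concatenated. A path is \emph{prime} if it is not such a join. By (b), every path is a join of prime paths in exactly one way. The junctions are the $j$ for which both $[0,j]$ and $[j,n]$ are secure.

A \emph{loop} at $z$ is a path from $z$ to $z$. It is determined by its label $w$, since it equals $z^-wz^+$. A loop is \emph{simple} if it is not a join of two loops at $z$. Let $\cW_z$ be the set of labels of simple loops at $z$.

A finite or infinite concatenation of words from $\cW_z$ determines its factors. Indeed, suppose that $w_1w_2\cdots=w_1'w_2'\cdots$ with $|w_1|<|w_1'|$. Put $z^-$ before this sequence, and $z^+$ after it if it is finite. Then $[|w_1|,|w_1'|]$ is secure by (a) and (b), so the loop with label $w_1'$ is not simple.

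Let $Y_z$ be the set of points
\[
 y=\lim_{k\to\infty}\psi_{w_1\cdots w_k}(0),\qquad w_1,w_2,\ldots\in\cW_z .
\]
By \eqref{eq:rect}, every point of $I_z\times\{y\}$ has itinerary $w_1w_2\cdots$. So $y$ determines the sequence $(w_k)$. Thus $Y_z$ is a continuous injective image of $\cW_z^\N$. It is therefore a Borel set, and it is the disjoint union of the sets $\psi_w(Y_z)$, $w\in\cW_z$.

\begin{lemma}\label{lem:enter}
Almost every point of $K$ has an iterate in a set $I_z\times Y_z$ with $|Y_z|>0$.
\end{lemma}

\begin{proof}
Combine Lemmas \ref{lem:cover} and \ref{lem:P}, \eqref{eq:area} and the Borel--Cantelli lemma. For almost every point and all large $n$, the initial word $\omega_0\cdots\omega_{n-1}$ of the itinerary has fewer than $n/4$ covered letters.

An unsafe subword of length at least $2L$ that starts before $n/2$ and ends after $\omega_{n-1}$ would cover half of a longer initial word. This is impossible for large $n$. Hence at least $n/4$ of the letters $\omega_j$ with $j<n/2$ are uncovered in the whole itinerary. So there are infinitely many uncovered letters, and at infinitely many of them the window of radius $L$ is the same word $z$. By (c), some iterate of the point is in $I_z\times Y_z$. Finally, preimages of null sets are null, so vertices with $|Y_z|=0$ can be discarded.
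\end{proof}

\begin{lemma}\label{lem:tail}
If $|Y_z|>0$, then $p_w=\gamma_w^{-1}$, $w\in\cW_z$, is a probability vector, and $\sum p_ws^{|w|}<\infty$ for some $s>1$.
\end{lemma}

\begin{proof}
The first claim follows from $|Y_z|=\sum|\psi_w(Y_z)|$.

Let $\cV$ be the set of vertices other than $z$ that occur at junctions of simple loops at $z$. A prime path between vertices of $\cV\cup\{z\}$ can be completed to a loop at $z$. It is therefore a subword of the label of a longer loop, and so belongs to $\cL$. If it has length $n$, then it has at least $n-1$ covered letters by (d). By Lemmas \ref{lem:cover} and \ref{lem:P}, these prime paths of length $n$ have total weight at most $Ce^{-cn}$.

Let $M(s)$ be the matrix indexed by $\cV\cup\{z\}$ whose entries are the sums of $\gamma_w^{-1}s^{|w|}$ over the prime paths between two given vertices. It is finite and continuous for $s$ near $1$. In block notation,
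\[
 \sum_{w\in\cW_z}p_ws^{|w|}=M_{zz}(s)+\sum_{k=0}^\infty M_{z\cV}(s)M_{\cV\cV}(s)^kM_{\cV z}(s).
\]
This is finite at $s=1$, and every vertex of $\cV$ lies on a simple loop. So all diagonal entries of $\sum_kM_{\cV\cV}(1)^k$ are finite. By the Perron--Frobenius theorem, the spectral radius of $M_{\cV\cV}(1)$ is less than $1$. The same then holds for some $s>1$.
\end{proof}

\subsection{The invariant measures}\label{subsec:measures}

Fix a vertex $z$ with $|Y_z|>0$. Let $w_1,w_2,\ldots$ be independent with distribution $(p_w)$. The law of $\lim\psi_{w_1\cdots w_k}(0)$ is normalised Lebesgue measure $m_z$ on $Y_z$, since both give mass $p_{w_1}\cdots p_{w_k}$ to $\psi_{w_1\cdots w_k}(Y_z)$. Let $\nu_z$ be the law of $\lim\phi_{\tilde w_1\cdots\tilde w_k}(0)$. It is carried by $I_z$, because long labels of loops at $z$ end with $z^-$.

On $I_z\times\psi_w(Y_z)$, put $r=|w|$ and $F=f^r=f_w$. By \eqref{eq:cross}, the map $F$ with the measure $\eta_z=\nu_z\times m_z$ is a factor of the two-sided Bernoulli shift on $\cW_z$. It is therefore measure preserving and ergodic. Since $r$ is integrable,
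\begin{equation}\label{eq:tower}
 \mu_z=\frac1{\int r\diff{\eta_z}}\sum_{k=0}^\infty f^k_*\bigl(\eta_z|_{\{r>k\}}\bigr)
\end{equation}
is an ergodic $f$-invariant probability measure.

Since $\eta_z\ll\mu_z$, the basin of $\mu_z$ has full $\eta_z$-measure. All points of a segment $I_z\times\{y\}$ with $y\in Y_z$ have asymptotic orbits. So the basin contains Lebesgue almost all of $I_z\times Y_z$. There are finitely many vertices, and by Lemma \ref{lem:enter} the basins of the measures $\mu_z$ cover almost all of $K$. Let $\mu_j$ be the distinct measures among them.

If $\mu$ is an absolutely continuous invariant probability measure, then $\mu$-almost every point is in one of the basins. Integrating the empirical measures with respect to $\mu$ shows that $\mu$ is a convex combination of the $\mu_j$. This proves i).

Put $H=-\sum p_w\log p_w$ and $\chi=-\sum p_w\log\lambda_w$. Both are finite, and \eqref{eq:tower} gives
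\begin{equation}\label{eq:jac}
 \int r\diff{\eta_z}\int\log J\diff{\mu_z}=\sum_{w\in\cW_z}p_w\log(\lambda_w\gamma_w)=H-\chi .
\end{equation}
Under the hypotheses of iii), the random walk $\sum_{i\le k}\log(\lambda_{w_i}/p_{w_i})$ has non-positive drift and is not identically zero. Almost surely it goes below any given level $-A$. Stop it when this first happens. The stopped sequences have total probability $1$. The corresponding intervals $\phi_{\tilde w_1\cdots\tilde w_k}(I)$ therefore carry $\nu_z$ and have total length at most $e^{-A}|I|$. Hence $\nu_z$ is singular, and so are $\eta_z$ and $\mu_z$. This proves iii).

\subsection{Integrability of the densities}

Let $\hat\nu(\xi)=\int e^{2\pi i\xi x}\diff{\nu}(x)$. Fix a Schwartz function $\kappa$ such that $\hat\kappa$ is supported in $\{1/2\le|\xi|\le2\}$ and $\sum_{j\ge0}\hat\kappa(2^{-j}\xi)=1$ for $|\xi|\ge1$. Put $\kappa_R(x)=R\kappa(Rx)$. Every probability measure $\nu$ satisfies
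\begin{equation}\label{eq:kernel}
 \|\kappa_R*\nu\|_\infty+\int_{|\xi|\le2R}|\hat\nu(\xi)|^2\diff\xi\le CR\sup_{|B|=1/R}\nu(B),
\end{equation}
where the supremum is over intervals. The bound on the first term holds for any Schwartz kernel. The bound on the second follows from it by Plancherel's theorem and $\|\cdot\|_2^2\le\|\cdot\|_1\|\cdot\|_\infty$, using a kernel whose transform is $1$ on $[-2,2]$.

The next lemma will be applied to the reversals of the words in $\cW_z$. Its point is that no further parameters have to be excluded, whatever the words and the probabilities are.

\begin{lemma}\label{lem:L1}
Let $\cW$ be a set of non-empty words such that different finite sequences from $\cW$ have different concatenations. Let $(p_w)$ be a positive probability vector on $\cW$ with $\sum p_ws^{|w|}<\infty$ for some $s>1$, and suppose that $\chi<H<\infty$. Let $\nu$ be the law of $X=\lim\phi_{w_1\cdots w_k}(0)$, where the $w_i$ are independent with distribution $(p_w)$. Then
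\[
 \|\kappa_R*\nu\|_1\le CR^{-c},\qquad R\ge1 .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, $\sum_{w\in\cW}\lambda_w\ge e^{H-\chi}>1$. Since different sequences have different concatenations, the sum of $\lambda_w$ over all words diverges. Hence $\sum\lambda_i\ge1$, and Lemma \ref{lem:frost} is available for $\{\phi_i\}$ with exponent $1$.

Fix distinct $A,A'\in\cW$. The words $AA'$ and $A'A$ are distinct and have the same length and ratio. By exponential separation,
\[
 d=\phi_{AA'}(0)-\phi_{A'A}(0)\ne0 .
\]

\emph{Step 1: Blocks and types.} Choose $\eta>0$ and $k\ge2$ such that
\begin{equation}\label{eq:k}
 (k-1)(H-\eta)\ge k(\chi+\eta).
\end{equation}
Let $\varepsilon$ be as in the definition of non-resonance, and put
\[
 C_0=\frac3{\log(1/\lambda_{\max})},\qquad\varepsilon_1=\frac{\varepsilon}{3C_0\log(1/\lambda_{\min})}.
\]
Let $\ell$ be a large even integer, to be chosen in Step 2. Divide $(w_i)$ into \emph{blocks} $V_1,V_2,\ldots$ of $\ell$ consecutive words, and divide the blocks into \emph{groups} of $k$ consecutive blocks. We identify a block $V$ with its concatenation, and write $p(V)$ for its probability. Call $V$ \emph{good} if
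\[
 p(V)\le e^{-\ell(H-\eta)}\quad\text{and}\quad\lambda_V\ge e^{-\ell(\chi+\eta)}.
\]
A group is good if all its blocks are. By the law of large numbers, the probability of this tends to $1$ as $\ell\to\infty$.

The position $|w_1\cdots w_{2i}|$ is a \emph{site} if $\{w_{2i+1},w_{2i+2}\}=\{A,A'\}$. A \emph{swap} at this site interchanges the two words. Given $G$, let $b(V)$ be the number of positions $0\le j<|V|$ in $V$ for which $[j,j+G)$ contains no site of $V$.

A position in a given pair of words is not counted if one of the next $M$ pairs of the block starts at a site, and these $M+1$ pairs have total length at most $G$. Let $\Omega'$ be the event that this condition fails for the first pair. Then, for $\ell>2M$,
\[
 \EE\, b(V)\le\tfrac{\ell}2\,\EE\bigl(|w_1w_2|;\Omega'\bigr)+M\,\EE|w_1w_2| .
\]
Taking first $M$ and then $G$ large, we get $\EE\, b(V)<\varepsilon_1\ell$ for all large $\ell$. Fix such a $G$, large enough for the definition of non-resonance, and let $\rho$ be the corresponding number. Put
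\[
 \delta=\frac{\varepsilon\log(1/\cos\pi\rho)}{6G\log(1/\lambda_{\min})}.
\]
This number does not depend on $\ell$.

The \emph{type} of $V$ records how many times each letter occurs in $V$, the number $b(V)$, and whether $V$ is good. It determines $|V|$ and $\lambda_V$, and it is unchanged by swaps. Good blocks have length $O(\ell)$, so there are $O(\ell^{a+1})$ good types. Write $p(T)$ for the probability of a type $T$, and choose one block of each type as its \emph{representative}.

Let $T_j$ be the type of $V_j$, and let $\nu_{\mathbf T}$ be the law of $X$ given $\mathbf T=(T_j)$. Then $\nu=\EE\,\nu_{\mathbf T}$. Given $\mathbf T$, the terms of
\[
 X=\sum_{j=1}^\infty X_j,\qquad X_j=\lambda_{V_1\cdots V_{j-1}}\phi_{V_j}(0),
\]
are independent.

\emph{Step 2: Typical sequences of types.} Define the \emph{cost} of a good group as $\log2-\sum\log p(T_j)$, where the sum is over its blocks. The cost of any other group is its length in letters times $\log(2a/\lambda_{\min})$. Good groups contribute $O(\log\ell)$ to the expected cost, by the bound on the number of good types. The others contribute $o(\ell)$, by the Cauchy--Schwarz inequality. Fix $\ell$ so large that the expected cost is less than $\delta\ell/(2C_0)$ and $\EE\, b(V)<\varepsilon_1\ell$.

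Let $R$ be large, and let $m$ be the least integer with $\lambda_{\max}^{mk\ell}\le R^{-2}$. Then $mk\ell\le C_0\log R$. Let $\Omega_R$ be the event that the first $m$ groups satisfy
\[
 \sum_{j\le mk}|V_j|\le2mk\ell\,\EE|w_1|,\qquad\sum_{j\le mk}b(V_j)\le\varepsilon_1mk\ell,\qquad\text{total cost}\le\frac\delta{2k}\log R .
\]
This event depends only on $\mathbf T$. The three quantities are sums of independent, identically distributed variables with an exponential moment. Each bound exceeds the mean by at least a fixed multiple of $m$. By Chernoff's bound,
\begin{equation}\label{eq:LD}
 \PP(\Omega_R)\ge1-CR^{-c}.
\end{equation}
In Steps 3 and 4 we fix $\mathbf T\in\Omega_R$. The estimates are uniform in $\mathbf T$.

\emph{Step 3: Fourier decay.} We claim that
\begin{equation}\label{eq:decay}
 |\hat\nu_{\mathbf T}(\xi)|\le R^{-\delta},\qquad R/2\le|\xi|\le2R .
\end{equation}
Condition further on the sequence $(w_i)$ up to swaps, and fix one sequence in the resulting class. Let $\Lambda(j)$ be the product of the ratios of its first $j$ letters. The sites, and the values of $\Lambda$ at the sites, are unchanged by swaps. The orders of the words at different sites are independent and uniformly distributed. So $X$ is now a constant plus $\sum_{\text{sites }j}\pm\frac d2\Lambda(j)$, with independent fair signs. Its characteristic function has modulus
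\begin{equation}\label{eq:cos}
 \prod_{\text{sites }j}|\cos(\pi d\xi\Lambda(j))| .
\end{equation}

Some residue class $j_0$ modulo $2G$, with $0\le j_0<2G$, contains at most $\varepsilon_1mk\ell/(2G)$ of the positions counted by $b(V_1),\ldots,b(V_{mk})$. For $i\ge0$, choose
\[
 s_i\in[j_0+2iG,\ j_0+2iG+G),
\]
taking a site whenever there is one. Let $n$ be the last index with $|d\xi|\Lambda(s_n)\ge1$. For large $R$ we have $s_n<mk\ell$ and
\[
 n\ge\frac{\log R}{3G\log(1/\lambda_{\min})}.
\]
By the choice of $\varepsilon_1$, at most $\varepsilon n/2$ of $s_0,\ldots,s_n$ fail to be sites.

The numbers $\xi_i=|d\xi|\Lambda(s_{n-i})$ form a $G$-chain of length $n$, since $1\le\xi_0\le\lambda_{\min}^{-3G}\le n$. By non-resonance, at least $\varepsilon n/2$ factors in \eqref{eq:cos} are at most $\cos\pi\rho$. So \eqref{eq:cos} is at most $R^{-\delta}$. Averaging gives \eqref{eq:decay}.

\emph{Step 4: Omitting every $k$th block.} Fix $1\le i\le k$. Let $\nu_{\mathbf T}^i$ be the conditional law of the sum of the $X_j$ with $j\not\equiv i\pmod k$. We claim that
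\begin{equation}\label{eq:flat}
 \nu_{\mathbf T}^i(B)\le CR^{-1+\delta/k}\quad\text{for all intervals with }|B|=1/R .
\end{equation}

Define a finite set of words, called \emph{items}, and give each a mass.
\begin{itemize}
\item Each letter is an item of mass $\lambda_{\min}/(2a)$.
\item Each good group $U_1\cdots U_k$ in which $U_i$ is the representative of its type $T$ is an item of mass $\frac12p(T)\prod_{j\ne i}p(U_j)$.
\end{itemize}
The masses have sum at most $1$. By \eqref{eq:k}, the mass of an item $v$ is at most $\lambda_v$.

For a word $w$, let $\sigma(w)$ be the largest product of masses over all ways to write $w$ as a concatenation of items. Then $\sigma(w)\le\lambda_w$ and $\sum_{|w|=n}\sigma(w)\le1$. Also $\sigma(vw)\le C\sigma(v)\sigma(w)$, because an item that straddles the junction can be broken into letters. So Lemma \ref{lem:frost} applies to $\sigma$.

Let $S$ be the set of $j\le mk$ with $j\not\equiv i$ such that $V_j$ belongs to a good group. Adding an independent variable does not increase the largest probability of an interval of given length. So it suffices to prove \eqref{eq:flat} for the law of $\sum_{j\in S}X_j$.

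Let $W$ be the word obtained from $V_1\cdots V_{mk}$ by replacing each $V_j$ with $j\notin S$ by its representative. Given $\mathbf T$, the length $n=O(\log R)$ of $W$ is fixed, and $\phi_W(0)$ differs from $\sum_{j\in S}X_j$ by a constant. Different choices of $(V_j)_{j\in S}$ give different words $W$. Split $W$ into items by keeping the good groups whole and breaking the others into letters. The definition of the cost then gives
\[
 \PP(W\mid\mathbf T)=\prod_{j\in S}\frac{p(V_j)}{p(T_j)}\le\sigma(W)\,e^{\text{total cost}}\le\sigma(W)R^{\delta/(2k)}.
\]
Since $\lambda_W\le R^{-2}$, the condition $\phi_W(0)\in B$ implies that $\phi_W(I)$ lies in the interval with the same centre as $B$ and three times its length. By Lemma \ref{lem:frost}, this has conditional probability at most $e^{o(n)}R^{-1+\delta/(2k)}$. This proves \eqref{eq:flat}.

\emph{Step 5: Conclusion.} Let $g_i$ be the conditional characteristic function of $\sum_{j\equiv i}X_j$. Then $\hat\nu_{\mathbf T}=g_1\cdots g_k=g_i\hat\nu_{\mathbf T}^i$. By \eqref{eq:decay}, for each $\xi$ with $R/2\le|\xi|\le2R$ there is an $i$ with $|g_i(\xi)|\le R^{-\delta/k}$. Hence \eqref{eq:kernel} and \eqref{eq:flat} give, on $\Omega_R$,
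\[
 \|\kappa_R*\nu_{\mathbf T}\|_2^2\le CR^{-2\delta/k}\sum_{i=1}^k\int_{|\xi|\le2R}|\hat\nu_{\mathbf T}^i(\xi)|^2\diff\xi\le CR^{-\delta/k}.
\]
The measure $\nu_{\mathbf T}$ is carried by $I$. So the integral of $|\kappa_R*\nu_{\mathbf T}|$ outside the $1$-neighbourhood of $I$ is $O(1/R)$. Inside that neighbourhood we use the Cauchy--Schwarz inequality, and get $\|\kappa_R*\nu_{\mathbf T}\|_1\le CR^{-c}$ on $\Omega_R$. Off $\Omega_R$ this norm is at most $\|\kappa\|_1$. Taking expectations and using \eqref{eq:LD} finishes the proof.
\end{proof}

\subsection{The final step}

Suppose that $\int\log J\diff{\mu_z}>0$. By \eqref{eq:jac} and Lemma \ref{lem:tail}, Lemma \ref{lem:L1} applies to $\nu_z$. The measure $\nu_z$ is the sum of a Schwartz function and the functions $\kappa_R*\nu_z$ for $R=1,2,4,\ldots$. By H\"older's inequality and \eqref{eq:kernel},
\begin{equation}\label{eq:interp}
 \|\kappa_R*\nu_z\|_q\le CR^{-c/q}\Bigl(R\sup_{|B|=1/R}\nu_z(B)\Bigr)^{1-1/q}.
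\end{equation}
The trivial bound $\nu_z(B)\le1$ makes these norms summable for some $q=q_0>1$. So $\eta_z$ has a density $h\in L^{q_0}$.

Let $\mathcal T$ be the transfer operator of $f$ with respect to area. By \eqref{eq:tower}, the density of $\mu_z$ is a constant times $\sum_kh_k$, where $h_k=\mathcal T^k(h1_{\{r>k\}})$. Lemma \ref{lem:tail} and interpolation between $L^1$ and $L^\infty$ give
\begin{equation}\label{eq:levels}
 \|h_k\|_1\le Ce^{-ck},\qquad\|h_k\|_{q_0}\le\|\mathcal T^k1\|_\infty^{1-1/q_0}\|h\|_{q_0}.
\end{equation}
Moreover,
\begin{equation}\label{eq:transfer}
 \mathcal T^k1(x,y)\le\sum_{w\in\cL_k,\ x\in\phi_{\tilde w}(I)}\frac1{\lambda_w\gamma_w}\le C^k .
\end{equation}
Interpolating between the two bounds in \eqref{eq:levels}, we see that $\sum\|h_k\|_q<\infty$ for $q>1$ close to $1$. This proves ii).

Now assume that $\lambda_i\gamma_i>1$ for all $i$. Then $\int\log J\diff{\mu_z}>0$ and $\beta=1$. Since $P=0$, \eqref{eq:Fx} reads
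\begin{equation}\label{eq:Fx1}
 Z\{w\in\cL_n\mid\phi_{\tilde w}(I)\subset B\}\le e^{o(n)}|B| .
\end{equation}
Let $|B|=1/R$ and $n=\lceil A\log R\rceil$, where $A$ is a large constant. Let $w_1,w_2,\ldots$ be as in Section \ref{subsec:measures}. The probability that none of the lengths $|w_1\cdots w_j|$ lies in $[n,2n]$ is at most $n\PP(|w_1|>n)\le C/R$.

Otherwise, the random point that defines $\nu_z$ lies in $\phi_{\tilde w}(I)$ for a word $w=w_j\cdots w_1\in\cL$ with $n\le|w|\le2n$. This interval is shorter than $B$, and each such word has probability $\gamma_w^{-1}$. So \eqref{eq:Fx1}, applied to the tripled interval, gives $\nu_z(B)\le C_\varepsilon R^{-1+\varepsilon}$ for every $\varepsilon>0$. By \eqref{eq:interp}, $h\in L^{q_0}$ for every $q_0<\infty$.

For $|w|=k$, the ratio $\lambda_w$ takes at most $(k+1)^a$ values. For each value $\lambda$, apply \eqref{eq:Fx1} to the interval $[x-\lambda|I|,x+\lambda|I|]$. This bounds the sum in \eqref{eq:transfer} by $e^{o(k)}$. Now \eqref{eq:levels} shows that $\sum\|h_k\|_q<\infty$ for every $q<q_0$. Since $q_0$ is arbitrary, iv) follows, and Theorem \ref{the:main} is proved. \qed

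\begin{proof}[Proof of Corollary \ref{cor:ae}]
Exponential separation is a Borel condition on the parameters. So is non-resonance, because for given words, $\varepsilon$ and $\rho$, the existence of a chain with at most $\varepsilon n$ terms far from $\Z$ is an open condition on $\vect\lambda$. By Lemmas \ref{lem:sep} and \ref{lem:EK} and Fubini's theorem, the standing assumption of this section holds for almost every $(\vect\lambda,\vect u)$.

The system $\{\psi_i\}$ for the parameters $(s\vect\gamma,\vect v)$ is linearly conjugate to $\{y\mapsto s^{-1}\gamma_i^{-1}y-v_i/\gamma_i\}$. If the numbers $v_i/\gamma_i$ are distinct, then by Lemma \ref{lem:sep} it is exponentially separated for all $s$ outside a set of dimension zero. It is therefore exponentially separated for almost every $(\vect\gamma,\vect v)$. Finally, for almost all parameters no product $\lambda_w\gamma_w$ with $w$ non-empty equals $1$. None of these conditions involves the partition, so the corollary follows from the case (B1).
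\end{proof}

\section{Application to Belykh maps with irregular discontinuity}

Let $K=[-1,1]^2$, $0<\lambda<1$ and $1<\gamma\le2$. Let $g\colon[-1,1]\to\R$ be continuous with $|g|\le2/\gamma-1$. In the interior of $K$, put
\[
 f(x,y)=\begin{cases}(\lambda x+(1-\lambda),\ \gamma y-(\gamma-1))&\text{if }y>g(x),\\
 (\lambda x-(1-\lambda),\ \gamma y+(\gamma-1))&\text{if }y<g(x).\end{cases}
\]
For linear $g$ this is the Belykh map. In that case, an absolutely continuous invariant measure was obtained in \cite{Persson} for almost all parameters with $\lambda\gamma>1$ and $\lambda<0.61$.

\begin{theorem}
There is a set $E\subset(0,1)$ of Hausdorff dimension zero such that the following holds when $\lambda\notin E$ and $\lambda\gamma>1$. Suppose either that the graph of $g$ is a finite union of analytic arcs, or that $g$ is H\"older continuous and $1/\gamma\notin E$. Then $f$ has finitely many ergodic absolutely continuous invariant probability measures. Their densities are in $L^q$ for all $q<\infty$, and their basins cover almost all of $K$.
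\end{theorem}

\begin{proof}
Let $E$ be the union of the exceptional sets of Lemmas \ref{lem:sep} and \ref{lem:EK} for $\vect\lambda=(1,1)$ and $\vect u=(1,-1)$. After rescaling the two axes, the systems $\{\phi_i\}$ and $\{\psi_i\}$ become $\{\lambda x\pm1\}$ and $\{y/\gamma\pm1\}$. In the first case (B3) holds. In the second case (B1) holds, since $\beta=1$ and the graph of an $\alpha$-H\"older function has upper box dimension at most $2-\alpha$. Now apply i) and iv) of Theorem \ref{the:main}.
\end{proof}

\end{document}
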